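\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ma}{\mathbf{M}}
\newcommand{\nc}{\mathbf{N}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{$L^1$ cohomology of bounded manifolds in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L^1$ cohomology of a bounded submanifold of $\R^n$ which is definable in an o-minimal structure is its singular cohomology. This extends a theorem of G.~Valette on subanalytic manifolds. No growth condition is put on the structure. In this generality the Lipschitz conic structure theorem is false, and so is the analogous de Rham theorem for every exponent $p>1$. The proof rests on a deformation theorem for normal currents near definable sets. It also gives the $L^1$ Poincar\'e inequality for forms, and the linear isoperimetric inequality for normal currents in every compact definable set.
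\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a $C^\infty$ submanifold of $\R^n$, with the induced metric. We write $\Omega^\bullet_{(1)}(M)$ for the complex of smooth forms $\omega$ such that
$$\int_M|\omega|+\int_M|d\omega|<\infty .$$
Its cohomology $H^\bullet_{(1)}(M)$ is the {\bf $L^1$ cohomology} of $M$. G.~Valette \cite{V1} identified it with singular cohomology when $M$ is bounded and subanalytic. We show that o-minimality alone is enough.

\begin{thm}\label{main}
Let $M$ be a bounded submanifold of $\R^n$, definable in any o-minimal structure on the real field. The inclusion of $\Omega^\bullet_{(1)}(M)$ in the de Rham complex induces isomorphisms
$$H^j_{(1)}(M)\simeq H^j(M;\R)\qquad\text{for all } j .$$
\end{thm}

The manifold need not be orientable, and the singularities of its closure need not be isolated. The theorem covers, for instance, manifolds defined by exponentials, logarithms and Pfaffian functions. These may have infinitely flat cusps, or cusps whose exponent varies continuously along a stratum.

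The subanalytic theory has been developed further since \cite{V1}. Valette extended his de Rham theorem to $L^p$ forms with $p$ close to $1$ \cite{V3}, and then obtained a Poincar\'e inequality and a Hodge decomposition \cite{V4}. From the Lipschitz contractions of \cite{V2}, T.~De Pauw and R.~Hardt \cite{DH} derived a linear isoperimetric inequality in compact subanalytic sets. All these works use the Lipschitz conic structure of germs or generic bi-Lipschitz triviality. Such tools are available in polynomially bounded structures (see \cite{NV,V5}). Every other o-minimal structure defines the exponential function \cite{Mi}, and there they fail (Example \ref{exa_lip}). For general structures, a Poincar\'e inequality for functions vanishing on the boundary of a domain is proved in \cite{VV}.

The exponent in Theorem \ref{main} is optimal. Each structure which is not polynomially bounded contains a bounded surface for which the statement is false for all $p>1$ (Example \ref{exa_horn}). The theorem has the following quantitative form.

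\begin{cor}\label{cor_poincare}
For $M$ as above, there is a constant $C$ such that every smooth exact form $\omega$ with $\int_M|\omega|<\infty$ has a smooth primitive $\alpha$ with $\int_M|\alpha|\le C\int_M|\omega|$.
\end{cor}

\subsection*{Deformation of currents.}
A compact definable set is in general not a Lipschitz neighborhood retract. Our main tool says that it behaves like one on the level of currents. Let $\nc$ be the space of compactly supported normal currents of $\R^n$, let $\nc(Z)$ be the subspace of those supported in $Z$, and let $\ma$ be the mass.

\begin{thm}\label{deformation}
Let $X_1,\dots,X_l\subset\R^n$ be compact sets definable in an o-minimal structure, and let $0<\eta<1$. There are $G>0$ and a linear operator $Q:\nc\to\nc$ of degree $1$ such that, with $P:=\id-\pa Q-Q\pa$:
\begin{enumerate}
\item $\ma(QT)\le\eta\,\ma(T)$, and $\spt QT$ lies within distance $\eta$ of $\spt T$;
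\item $\ma(PT)\le C\,\ma(T)$, where $C$ depends only on $n$;
\item $Q$, and hence $P$, preserves every $\nc(X_j)$;
\item $PT\in\nc(X_j)$ whenever $\spt T$ lies within distance $G$ of $X_j$.
\end{enumerate}
\end{thm}

This extends the case of normal currents in the theorem of De Pauw and Hardt to all o-minimal structures:

\begin{cor}\label{cor_iso}
For every compact definable set $X$ there is a constant $C$ such that, for each $S_0\in\nc(X)$, some $S\in\nc(X)$ satisfies $\pa S=\pa S_0$ and $\ma(S)\le C\,\ma(\pa S_0)$.
\end{cor}

The proof in \cite{V1} uses the preparation theorem for subanalytic functions, which is not available here. We use instead the monotonicity theorem: two definable arcs with the same limit eventually approach each other monotonically. We consider the displacements $p\mapsto q$ that look like a short step along a definable arc, and we select one for every $p$ in an almost Lipschitz way. This contracts a tube of radius $t$ around a stratum, up to an arbitrarily small definable error, with Lipschitz constant less than $\log\log(1/t)$. This constant is unbounded, but the loss disappears when we average over about $\log(1/t)$ dyadic radii.

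The method does not produce contractions that are Lipschitz in the usual sense. We make no claim about the o-minimal versions of the results of \cite{V1,V2} on $L^\infty$ forms and on the $L^1$ Stokes' property.

\subsection*{Content of the paper.}
Section \ref{sect_lip} constructs the almost Lipschitz contractions. Theorem \ref{deformation} and Corollary \ref{cor_iso} are proved in section \ref{sect_def}, Theorem \ref{main} and Corollary \ref{cor_poincare} in section \ref{sect_derham}. The last section contains the two examples.

\subsection*{Notations and conventions.}
We fix an o-minimal structure on the real field. It has an o-minimal expansion in which $\exp$ is definable \cite{S}, so we may and do assume that $\exp$ is definable. Definable maps are not assumed to be continuous. We use freely the monotonicity theorem, $C^k$ cell decomposition, definable choice and Hardt's triviality theorem \cite{vdD}. For currents we follow \cite{F}. We set $\delta M:=cl(M)\setminus M$ and $\dist(x,\emptyset):=\infty$.

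\section{On the Lipschitz geometry of definable sets}\label{sect_lip}

\subsection{Lipschitz cells and Hausdorff distance.}
We need one known result of Lipschitz geometry, valid in every o-minimal structure.

\begin{thm}[\cite{KP}, see also \cite{P}]\label{cells}
There is a constant $L_n$ such that every bounded definable subset of $\R^n$ is a finite disjoint union of {\bf Lipschitz cells}. In suitable orthonormal coordinates, such a cell is the graph of a definable Lipschitz map over a set
\begin{equation}\label{eq_cell}
\{x\in\R^d:\ \alpha_i(x_1,\dots,x_{i-1})<x_i<\beta_i(x_1,\dots,x_{i-1}),\ i=1,\dots,d\},
\end{equation}
where $\alpha_i,\beta_i$ are $L_n$-Lipschitz on $\R^{i-1}$. Any two points $p,q$ of the cell are joined in it by a definable path of length at most $L_n|p-q|$.
\end{thm}

\begin{lem}\label{hausdorff}
Let $X$ be a bounded definable set and let $(A_p)_{p\in X}$ be a definable family of nonempty subsets of an open ball $B\subset\R^l$. There is a bounded definable map $b$ on $X$ such that the Hausdorff distance between $A_p$ and $A_q$ is at most $|b(p)-b(q)|$, for all $p,q\in X$.
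\end{lem}

\begin{proof}
It suffices to get the inequality up to a constant factor on each piece of a finite definable partition, because the index of the piece can be added to $b$ as a component. By induction on $\dim X$ we may therefore discard subsets of lower dimension, and assume that $X$ is open in $\R^d$.

Let $f(p,c):=\dist(c,A_p)$. The Hausdorff distance is $\sup_{c\in B}|f(p,c)-f(q,c)|$. The function $f$ is $C^1$ outside a closed nowhere dense definable set $\Sigma\subset X\times B$, and we may assume that every fiber $\Sigma_p$ is nowhere dense. Being $1$-Lipschitz in $c$, the function $f$ is then continuous on $X\times B$. If $c(p)\notin\Sigma_p$ is a definable map and $\beta(p):=(c(p),f(p,c(p)))$, the chain rule gives, at the points where $c$ is differentiable,
\begin{equation}\label{eq_chain}
|\pa_pf(p,c(p))\,v|\le 2\,|D\beta(p)\,v|\qquad(v\in\R^d).
\end{equation}

We claim that $E_p:=\{\pa_pf(p,c):c\notin\Sigma_p\}$ is bounded for generic $p$. Otherwise, on some box, we could choose $c_r(p)$ definably in $(r,p)$ with $|\pa_pf(p,c_r(p))|\ge r$. The corresponding maps $\beta_r$ are uniformly bounded. Their components have a uniformly bounded number of intervals of monotonicity on each line. So the integral of $|D\beta_r|$ over the box is bounded independently of $r$, which contradicts (\ref{eq_chain}).

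Choose definably $c_1(p),\dots,c_d(p)\notin\Sigma_p$ so that each element of $E_p$ is a linear combination of the $\pa_pf(p,c_i(p))$ with coefficients in $[-2,2]$. By Cramer's rule, it is enough that these contain a basis of the span of $E_p$ whose volume is at least half the supremum. Let $b:=(\id,\beta_1,\dots,\beta_d)$, which we may assume to be $C^1$. By (\ref{eq_chain}), $|\pa_pf(p,c)v|\le 4d\,|Db(p)v|$ outside $\Sigma$.

Partition $b(X)$ into Lipschitz cells. If $b(p)$ and $b(q)$ lie in the same cell, join them by a definable path $b(p(s))$ of length at most a constant times $|b(p)-b(q)|$. For generic $c$, the point $(p(s),c)$ lies in $\Sigma$ for only finitely many $s$. Integration along the path bounds $|f(p,c)-f(q,c)|$ by a constant times $|b(p)-b(q)|$ for such $c$, and then for all $c$ by continuity.
\end{proof}

\subsection{Arcs and rules.}
In this section $\ep>0$ is a parameter, and all statements are meant for $\ep$ small enough. An {\bf arc} is a bounded definable map $\gamma$ on an interval $(0,\ep_0)$. We set $\dot\gamma:=\ep\,\gamma'(\ep)$, and we use three facts.
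\begin{enumerate}
\item[(a)] $\dot\gamma$ tends to $0$, since $1/\ep$ is not integrable. Hence so does $\ddot\gamma$.
\item[(b)] If a nonnegative real arc $u$ tends to $0$, then $\dot u\ge0$. In particular, if a real arc satisfies $|u|\le\ep^k$ with $k\ge1$, then $|\dot u|\le k\ep^k$.
\item[(c)] Let $X$ be bounded and definable. If a definable property of $(\ep,p)$ holds for small $\ep$ along each arc $p=\gamma(\ep)$ in $X$, then for small $\ep$ it holds at all $p\in X$. This follows from definable choice.
\end{enumerate}

\begin{dfn}
A {\bf rule} on a bounded definable set $X\subset\R^n$ is a triple $F=(a,\Gamma,k)$, where:
\begin{itemize}
\item $a:X\to\R^l$ is a bounded definable map having the coordinates of $\R^n$ among its components;
\item $\Gamma_\ep(p)$, $p\in X$, is a definable family of convex subsets of the closed unit ball of $\R^l$ such that, for each arc $\gamma$ in $X$, we have $(a\circ\gamma)\dot{}\,(\ep)\in\Gamma_\ep(\gamma(\ep))$ for small $\ep$;
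\item $k\ge2$ is an integer.
\end{itemize}
For $p,q\in X$ we write $p\to_{F,h}q$ if $0\le h\le\ep^k$ and
$$|a(q)-a(p)+hv|\le\ep^kh\qquad\text{for some }v\in\Gamma_\ep(p).$$
We write $p\to_Fq$ if this holds for some $h$. A rule $F'$ {\bf refines} $F$ if $p\to_{F',h}q$ implies $p\to_{F,h}q$.
\end{dfn}

\begin{rem}\label{rules}
By (c), all the sets $\Gamma_\ep(p)$ are nonempty, so $p\to_Fp$. If $p\to_{F,h}q$, then
\begin{equation}\label{eq_move}
|a(q)-a(p)|\le2h\le2\ep^k .
\end{equation}
Finitely many rules have a common refinement: put their maps together, intersect the product of their convex sets with the unit ball, and take the largest $k$. In the same way, any bounded definable function can be added to $a$. Adding characteristic functions, we can make a rule {\bf respect} finitely many definable sets, in the sense that $p$ and $q$ belong to the same ones whenever $p\to_Fq$.

A rule $F$ on $Z$ can be pulled back by a definable map $f:X\to Z$, using $(a\circ f,\id)$. The resulting rule $F'$ satisfies: $p\to_{F',h}q$ implies $f(p)\to_{F,h}f(q)$. In particular, rules can be restricted to definable subsets. A rule on a subset $Z\subset X$ can also be extended to $X$, by pulling back under a map which is the identity on $Z$. Extensions will always respect $Z$.
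\end{rem}

\subsection{Lifting displacements.}

\begin{lem}\label{lift}
Let $F$ be a rule on $X\times Z$, $Z\neq\emptyset$. There is a rule $F'$ on $X$ such that, if $p\to_{F',h}q$ and $w\in Z$, then $(p,w)\to_{F,h}(q,w')$ for some $w'\in Z$.
\end{lem}

\begin{proof}
Write $F=(a,\Gamma,k)$. Apply Lemma \ref{hausdorff} to the sets $a(\{p\}\times Z)$, and include the coordinates of $p$ in the resulting map $b$. Let $c(p,w):=(b(p),a(p,w))$ and let $Y$ be the closure of the image of $c$. Partition $Y$ into $C^1$ cells. For $y\in Y$, let $T_y$ be the tangent space at $y$ to the cell containing $y$.

Let $\Gamma^*_\ep(p,w)$ be the set of vectors $v=(v_1,v_2)$ of the unit ball such that $v_2\in\Gamma_\ep(p,w)$ and
\begin{equation}\label{eq_tangent}
\dist(v,T_y)\le\ep^{k+1}\quad\text{for all }y\in Y\text{ with }|y-c(p,w)|\le\ep^{k+2}.
\end{equation}
This set is convex. Along any arc in $X\times Z$ it contains $\dot c$. Indeed, otherwise (\ref{eq_tangent}) would fail along an arc $y$, whereas $\dot y\in T_y$ and $|\dot y-\dot c|=O(\ep^{k+2})$ by (b). Now set
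$$\Gamma'_\ep(p):=\{v_1:\ \text{for every }w\in Z\text{ there is }v_2\text{ with }(v_1,v_2)\in\Gamma^*_\ep(p,w)\}.$$
These sets are convex, and by (c) the triple $F':=(b,\Gamma',k+3)$ is a rule.

Suppose that $p\to_{F',h}q$, with vector $v_1$, and let $w\in Z$. If $h=0$ take $w'=w$. Otherwise choose $v=(v_1,v_2)\in\Gamma^*_\ep(p,w)$ and write $c=c(p,w)$. For $0\le s\le h$, a point $y\in Y$ nearest to $c-sv$ satisfies $|y-c|\le2h\le\ep^{k+2}$, and $c-sv-y$ is orthogonal to $T_y$. By (\ref{eq_tangent}), the function $s\mapsto\dist(c-sv,Y)$ has upper right derivative at most $\ep^{k+1}$ wherever it is positive. It vanishes at $0$, so there is $(\tilde p,\tilde w)$ with
$$|c(\tilde p,\tilde w)-c+hv|\le2\ep^{k+1}h .$$
Then $|b(\tilde p)-b(q)|\le3\ep^{k+1}h$. By the choice of $b$, there is $w'$ with $|a(q,w')-a(\tilde p,\tilde w)|\le4\ep^{k+1}h$. Hence $|a(q,w')-a(p,w)+hv_2|\le6\ep^{k+1}h\le\ep^kh$.
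\end{proof}

We now fix a definable function $e=e(\ep)$ with $0<e\le\ep$. It is the additive error that we tolerate, and it may tend to $0$ as fast as we like.

\begin{lem}\label{neighbor}
Every rule $F$ on $X$ has a refinement $F^+$ with the following property. If $\tilde p\to_{F^+}\tilde q$ and $p\in X$, then there is $q$ such that
$$p\to_Fq\qquad\text{and}\qquad|q-\tilde q|\le2|p-\tilde p|+e .$$
\end{lem}

\begin{proof}
Let $\Psi$ be a definable increasing homeomorphism of $[0,\infty)$ with $\Psi(e(\ep))=\ep$ for small $\ep$. On the set $X\times X\times[0,1]$ of triples $(\tilde p,p,r)$, pull back $F$ by the second projection and add the component $\psi:=\Psi(|p-\tilde p|+r)$. Require the $\psi$-component of $v$ to be at least $\ep$ at the points where $\ep\le\psi\le\Psi(2\ep)$. This condition is convex, and it holds along arcs by (b) applied to $\psi-\ep$. So we have a rule. Let $F^+$ refine both $F$ and the rule on the first factor given by Lemma \ref{lift}.

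Lift $\tilde p\to_{F^+,h}\tilde q$ to a displacement from $(\tilde p,p,e)$ to some $(\tilde q,q,r)$. Then $p\to_Fq$. If $|p-\tilde p|\le\ep$, then $\psi$ changes by at most $-\ep h+\ep^2h\le0$, and so $|q-\tilde q|\le|p-\tilde p|+e$. If $|p-\tilde p|>\ep$, then (\ref{eq_move}) gives $|q-\tilde q|\le|p-\tilde p|+4\ep^2\le2|p-\tilde p|$.
\end{proof}

\subsection{Convexity in a generic direction.}

\begin{lem}\label{convex}
Let $F$ be a rule on $U\subset\R^m$, $m\ge1$. There are a refinement $F_1$ of $F$, an integer $N$, and finitely many disjoint open definable sets $C\subset U$, covering $U$ up to a set of dimension $<m$, with the following property. For each $C$ there is a unit vector $u$ such that, if $p\in C$, $p\to_{F_1}q_0$, $p\to_{F_1}q_1$, and if both $q-q_0$ and $q_1-q$ belong to the cone
$$V:=\{z\in\R^m:\ |z-\langle z,u\rangle u|\le\ep^N\langle z,u\rangle\},$$
then $q\in C$ and $p\to_Fq$.
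\end{lem}

\begin{proof}
Write $F=(a,\Gamma,k)$. Let $J:=Da/|Da|$ (Hilbert--Schmidt norm) where $a$ is $C^1$, and $J:=0$ elsewhere. Let $f_1,\dots,f_r$ be the components of $a$ and $J$. Consider the open cone
$$K:=\{z\in\R^m:\ z_i>L_m|(z_1,\dots,z_{i-1})|,\ i=1,\dots,m\}.$$
Comparing measures on the sphere, we find $\kappa>0$, depending only on $m$ and $r$, such that for any unit vectors $\nu_1,\dots,\nu_r$ some unit vector $u\in K$ satisfies $|\langle u,\nu_i\rangle|\ge2\kappa$ for all $i$.

Up to a set of lower dimension, divide $U$ into open sets on which each $f_i$ is $C^1$ and either $\nabla f_i\equiv0$ or $\nabla f_i/|\nabla f_i|$ stays within $\kappa$ of a fixed unit vector $\nu_i$. Apply Theorem \ref{cells} to these sets, and let the sets $C$ be the open cells obtained. For each $C$, choose $u$ as above in the coordinates of this cell. Then $\pa_uf_i$ has constant sign on $C$ and $|\pa_uf_i|\ge\kappa|\nabla f_i|$. In particular $|Ju|\ge\kappa$. Let $F_1$ be obtained from $F$ by adding $J$, respecting every $C$, and replacing $k$ by $N:=k+1$.

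Let $p\to_{F_1,h_i}q_i$, $i=0,1$, and let $v_i\in\Gamma_\ep(p)$ be the corresponding vectors. Then $q_0,q_1\in C$. For small $\ep$ we have $V\setminus\{0\}\subset K$. So the functions $x_i-\alpha_i$ and $x_i-\beta_i$ of (\ref{eq_cell}) increase along the broken line $q_0\,q\,q_1$, which therefore lies in $C$. Each $f_i$ is monotone along this line. By (\ref{eq_move}), it follows that $J=J(q_0)+O(\ep^N)$ on the whole line.

Let $\lambda_0,\lambda_1$ be the integrals of $|Da|$ over the two segments and let $E:=J(q_0)u$. We get
$$a(q)-a(q_0)=\lambda_0\big(E+O(\ep^N)\big),\qquad a(q_1)-a(q)=\lambda_1\big(E+O(\ep^N)\big).$$
We may assume that $\lambda:=\lambda_0+\lambda_1>0$. As $|E|\ge\kappa$, (\ref{eq_move}) gives $\lambda=O(h_0+h_1)$. Set $\theta:=\lambda_0/\lambda$ and $h:=(1-\theta)h_0+\theta h_1$. Then
$$a(q)-(1-\theta)a(q_0)-\theta a(q_1)=O\big(\ep^N\theta(1-\theta)\lambda\big)=O(\ep^Nh).$$
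By convexity, $(1-\theta)h_0v_0+\theta h_1v_1=hv$ for some $v\in\Gamma_\ep(p)$. Thus $|a(q)-a(p)+hv|=O(\ep^{k+1}h)$. All the constants are independent of the points, so $p\to_{F,h}q$.
\end{proof}

\subsection{Almost Lipschitz retractions.}
We write $A\lesssim B$ if $A\le\ep^{-N}B$ for some $N$ independent of $\ep$ and of the points involved. A map $f$, depending on $\ep$, is {\bf almost Lipschitz} if
$$|f(x)-f(x')|\lesssim|x-x'|+e .$$
Such maps need not be continuous. They are stable under composition. McShane's formula $\tilde f_i(x):=\inf_y(f_i(y)+\ep^{-N}|x-y|)$ gives a map $\tilde f$ on the whole ambient space, with Lipschitz constant $\lesssim1$, such that $|\tilde f-f|\lesssim e$ on the domain of $f$. We call it the {\bf regularization} of $f$.

\begin{dfn}
Let $F$ be a rule on $X\subset\R^n$ and let $C\subset X$. A {\bf retraction for $F$ over $C$} is an almost Lipschitz map $R:C\times\R^n\to X$ such that:
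\begin{enumerate}
\item $p\to_FR(p,z)$ for all $(p,z)$;
\item for some rule $F'$ on $X$, we have $|R(p,z)-z|\lesssim e$ whenever $p\in C$ and $p\to_{F'}z$.
\end{enumerate}
We then say that $R$ {\bf fixes} $F'$.
\end{dfn}

\begin{thm}\label{retraction}
Every rule on a bounded definable set $X$ has a retraction over $X$.
\end{thm}

\begin{proof}
We argue by induction on $m=\dim X$. If $m=0$, take $R(p,z)=p$. Let $m\ge1$.

\medskip
\emph{Step 1. Let $F$ be a rule on $U\subset\R^m$, and let $C$ be one of the sets of Lemma \ref{convex}. Then $F$ has a retraction over $C$.}

Take orthonormal coordinates $(x,y)\in\R^{m-1}\times\R$ in which $u=(0,1)$, and let $C'\subset\R^{m-1}$ be the projection of $C$. With $F_1$ and $N$ from Lemma \ref{convex}, set $F_2:=F_1^+$ and $L:=\ep^{-N}$. Restrict $F_2$ to $C$, extend it to the product of $C'$ with a large interval, and apply Lemma \ref{lift}. This gives a rule $F_3$ on $C'$ such that, if $p=(x,y)\in C$ and $x\to_{F_3}x'$, then $p\to_{F_2}(x',y_0)$ for some $y_0$. By induction, $F_3$ has a retraction $R'$ over $C'$, fixing a rule $F_4$.

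For $p\in C$ and $x'\in\R^{m-1}$ define
\begin{align*}
\psi_+(p,x')&:=\sup\big\{\tilde y-L\big(|x'-\tilde x|+4|p-\tilde p|+3e\big)\big\},\\
\psi_-(p,x')&:=\inf\big\{\tilde y+L\big(|x'-\tilde x|+4|p-\tilde p|+3e\big)\big\},
\end{align*}
over all $\tilde p\in C$ and $(\tilde x,\tilde y)$ with $\tilde p\to_{F_2}(\tilde x,\tilde y)$. These functions are $5L$-Lipschitz.

Given $p=(x,y)\in C$ and $z=(z',z_m)$, let $x':=R'(x,z')$ and choose $y_0$ as above. Let $y'$ be the point of the interval
$$\big[\min(\psi_-(p,x'),y_0),\ \max(\psi_+(p,x'),y_0)\big]$$
nearest to $z_m$, and set $R(p,z):=(x',y')$. We have $\psi_+\ge y_0-3Le$ and $\psi_-\le y_0+3Le$. So the endpoints of the interval are within $3Le$ of $\psi_-$ and $\psi_+$, whatever the choice of $y_0$. Hence $R$ is almost Lipschitz.

We check that $p\to_F(x',y')$. This is clear if $y'=y_0$. Suppose that $y'>y_0$, the other case being symmetric. Then $y'\le\psi_+(p,x')$, so there is $\tilde p\to_{F_2}(\tilde x,\tilde y)$ with
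$$\tilde y-y'\ge L(|x'-\tilde x|+2d),\qquad d:=2|p-\tilde p|+e .$$
Lemma \ref{neighbor} gives $q_1=(x_1,y_1)$ within $d$ of $(\tilde x,\tilde y)$ with $p\to_{F_1}q_1$. Then $y_1-y'\ge L|x_1-x'|$. Lemma \ref{convex} applies with $q_0=(x',y_0)$, and shows that $p\to_F(x',y')$.

Finally, suppose that $p\to_{F_2}z$ and $x\to_{F_4}z'$; by Remark \ref{rules}, a single rule implies both. Then $|x'-z'|\lesssim e$. Taking $\tilde p=p$ and $(\tilde x,\tilde y)=z$ in the definition of $\psi_\pm$, we get $|y'-z_m|\le L(|x'-z'|+3e)\lesssim e$.

\medskip
\emph{Step 2. Gluing.}
Let $F$ be a rule on $X\subset\R^n$. Extending $F$ to $cl(X)$, we may assume that $X$ is compact. By Theorem \ref{cells},
$$X=W\cup S_1\cup\dots\cup S_r,$$
where all the sets are compact and definable, $\dim W<m$, and each $S_i$ is, in suitable coordinates, the graph of a Lipschitz map over a subset of $\R^m$. We argue by induction on $r$. The case $r=0$ is covered by the induction on $m$.

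Transport Step 1 to the graph $S_r$. We get disjoint relatively open sets $C\subset S_r$, covering $S_r$ up to dimension $<m$, and retractions $R_C$ for $F$ over $C$. They all fix some refinement $F_1$ of $F$. The compact set
$$X':=W\cup S_1\cup\dots\cup S_{r-1}\cup\Big(S_r\setminus\bigcup C\Big)$$
is covered by the induction on $r$. Let $R'$ be a retraction for the restriction of $F_1^+$ to $X'$. It fixes a rule $F_2$, which we extend to $X$. Let $F_3$ refine both $F_2^+$ and $F_1$.

Consider the map equal to $R'$ on $X'\times\R^n$, and equal to $z$ at the pairs $(p,z)$ with $p\notin X'$ and $p\to_{F_3}z$. It is almost Lipschitz. Indeed, for such a pair and for $(\tilde p,\tilde z)\in X'\times\R^n$, Lemma \ref{neighbor} gives $\tilde p\to_{F_2}\tilde q$ with $|\tilde q-z|\le2|p-\tilde p|+e$. As $|R'(\tilde p,\tilde q)-\tilde q|\lesssim e$, we get
$$|R'(\tilde p,\tilde z)-z|\lesssim|p-\tilde p|+|z-\tilde z|+e .$$
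Let $\tilde R$ be the regularization of this map, and set
$$R(p,z):=\begin{cases}R'(p,z)&\text{if }p\in X',\\ R_C(p,\tilde R(p,z))&\text{if }p\in C\setminus X'.\end{cases}$$
Then $p\to_FR(p,z)$, and $R$ fixes $F_3$. We claim that
\begin{equation}\label{eq_glue}
|R(p,z)-\tilde R(p,z)|\lesssim d:=\dist(p,X')+e .
\end{equation}
This is clear for $p\in X'$. For $p\in C\setminus X'$, let $\tilde p\in X'$ be a nearest point and let $\tilde q:=R'(\tilde p,z)$. By Lemma \ref{neighbor} there is $p\to_{F_1}q$ with $|q-\tilde q|\le2d$. Hence $|\tilde R(p,z)-q|\lesssim d$. Since $|R_C(p,q)-q|\lesssim e$, this proves (\ref{eq_glue}).

The map $R$ is almost Lipschitz over each $C\setminus X'$. Suppose that $p$ and $p'$ do not lie in the same set $C\setminus X'$. Then either one of them is in $X'$, or the segment joining their projections to $\R^m$ meets the projection of $S_r\setminus\bigcup C$. In both cases, $p$ and $p'$ are within $O(|p-p'|)$ of $X'$. The required estimate for $R$ now follows from (\ref{eq_glue}) and the Lipschitz bound for $\tilde R$.
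\end{proof}

\subsection{Contraction of tubes.}
Let $X_1,\dots,X_l$ and $Y\ne\emptyset$ be compact definable subsets of $\R^n$, and let $G$ be a positive definable function on $(0,1)$. Write $\rho:=\dist(\cdot,Y)$.

\begin{pro}\label{tube}
There are a compact definable set $Y'\subset Y$ with $\dim Y'<\dim Y$, an integer $N$, and a function $0<\sigma(t)\le t^3$ with the following properties. The set $Y\setminus Y'$ is a $C^2$ manifold, and its intersection with each $X_j$ is open and closed in it. Let $\kappa>0$, and let $t$ be smaller than a positive threshold which depends definably on $\kappa$. Set $\lambda:=(\log\log\log(1/t))^N$ and
$$U:=\{\rho<2t,\ \dist(\cdot,Y')>\kappa\}.$$
Then the nearest point projection $\pi:U\to Y$ is $C^1$ with $\|D\pi\|\le2$, and there is a locally Lipschitz homotopy $\varphi:[0,1]\times U\to\R^n$ with $\varphi_0=\id$ such that:
\begin{enumerate}
\item[(i)] $\varphi_s$ is locally $\lambda$-Lipschitz, and $s\mapsto\varphi_s(p)$ is $\lambda\rho(p)$-Lipschitz;
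\item[(ii)] $\rho(\varphi_1(p))\le\lambda t^3$;
\item[(iii)] if $\rho(p)\ge t^3$, then $\rho(\varphi_s(p))\ge\sigma(t)$;
\item[(iv)] if $p\in X_j$, then $\dist(\varphi_s(p),X_j)\le G(\sigma(t))$.
\end{enumerate}
\end{pro}

\begin{proof}
We tie the parameter $\ep$ to $t$ by
$$\ep=g(t):=1/\log\log\log(1/t).$$
Extend $g$ from a neighborhood of $0$ to a definable increasing homeomorphism of $[0,\infty)$. A direct computation gives
\begin{equation}\label{eq_h}
h:=\log\big(g(t)/g(t^3)\big)\le\exp(-1/\ep).
\end{equation}
Define $\sigma=\sigma(t)$ by $g(2\sigma)=\ep/2$. By (\ref{eq_h}), $\sigma\le t^3$. As the error function we take $e:=t\min(\sigma,G(\sigma))$.

Let $B$ be a closed ball containing the $X_j$ and the $1$-neighborhood of $Y$. Let $F$ be a rule on $B$ which respects every $X_j$ and has $g\circ\rho$ as a component. Theorem \ref{retraction} gives a retraction $R$ for $F$, fixing a rule $F'=(a,\Gamma,k)$. Let $\tilde R$ be its regularization.

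Fix $x\in Y$, and let $\gamma$ be an arc with $|\gamma(g(t))-x|\le2t$. By (a) and Taylor's formula in the variable $\log\ep$,
$$\big|a(\gamma(g(t^3)))-a(\gamma(\ep))+h\,(a\circ\gamma)\dot{}\,(\ep)\big|\le h^2 .$$
With (\ref{eq_h}), this shows that $\gamma(g(t))\to_{F'}\gamma(g(t^3))$ for small $t$. By (c), there is thus a positive definable function $t_0$ on $Y$ such that
\begin{equation}\label{eq_target}
t<t_0(x),\ |p-x|\le2t\ \Longrightarrow\ p\to_{F'}q\text{ for some $q$ with }|q-x|\le2t^3 .
\end{equation}

Partition $Y$ into $C^2$ cells, compatibly with the $X_j$, so that $t_0$ is continuous on each cell. Let $Y'$ be the closure of the union of the cells of dimension $<\dim Y$ and of the frontiers of the other cells. On the compact set $\{x\in Y:\dist(x,Y')\ge\kappa/2\}$ the function $t_0$ has a positive lower bound. So, for small $t$, the map $\pi$ has the stated properties and $t<t_0\circ\pi$ on $U$. These conditions are definable in $(\kappa,t)$, and the other smallness conditions on $t$ do not involve $\kappa$. Set
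$$z_s:=(1-s)p+s\pi(p),\qquad\varphi_s(p):=\tilde R(p,z_s)+p-\tilde R(p,p).$$
Then $\varphi_0=\id$, and (i) holds for $N$ large. Since $p\to_{F'}p$, we have $|\varphi_s(p)-R(p,z_s)|\lesssim e$. For small $t$ this distance is therefore at most $\min(\sigma,G(\sigma))$.

If $p\in X_j$, then $R(p,z_s)\in X_j$, which gives (iv). If $\rho(p)\ge t^3$, then by (\ref{eq_move})
$$g(\rho(R(p,z_s)))\ge g(t^3)-2\ep^2\ge\ep/2 .$$
So $\rho(R(p,z_s))\ge2\sigma$, which gives (iii). Finally, take $q$ from (\ref{eq_target}) with $x=\pi(p)$. As $R$ fixes $F'$, we have $|\varphi_1(p)-q|\lesssim|\pi(p)-q|+e\lesssim t^3$. This gives (ii).
\end{proof}

\section{Deformation of normal currents}\label{sect_def}

In this section $c$ denotes constants depending only on $n$, and $\Lambda(t):=\log\log(1/t)$.

\subsection{Cutting off a homotopy.}
Let $\chi$ be a Lipschitz function, locally constant outside a closed set $E$. If $T\in\nc$, then $\chi T\in\nc$. The current $[\pa,\chi]T:=\pa(\chi T)-\chi\,\pa T$ is supported in $E\cap\spt T$, and
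$$\ma([\pa,\chi]T)\le c\,\mathrm{Lip}(\chi)\,\|T\|(E).$$
If two operators satisfy $\pa K+K\pa=\id-\Pi$ on the currents involved, then
\begin{equation}\label{eq_cut}
\id-\pa K\chi-K\chi\pa=(1-\chi)+\Pi\chi+K[\pa,\chi].
\end{equation}

\subsection{Proof of Theorem \ref{deformation}.}
For a compact definable set $Y$, consider the following statement.

\medskip
$(\mathrm{A}_Y)$ \emph{There is a positive definable function $G$ such that, for every $\eta\in(0,1)$, some operators $Q,P$ satisfy (1), (2), (3) of Theorem \ref{deformation}, and $PT\in\nc(X_j)$ whenever}
$$\spt T\subset\{\dist(\cdot,X_j)\le G(\eta),\ \dist(\cdot,Y)\ge\eta\}.$$

For $Y=\bigcup X_j$ this holds with $Q=0$ and $G(\eta)=\eta/2$. The theorem is $(\mathrm{A}_\emptyset)$. We assume $(\mathrm{A}_Y)$, with $Y\ne\emptyset$, and apply Proposition \ref{tube} to $Y$ and $G$. We shall prove $(\mathrm{A}_{Y'})$, with the constant $C$ multiplied by at most $c$. As $\dim Y'<\dim Y$, this is enough.

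Fix $\eta$, and set $\kappa:=\eta/8$ and $\rho':=\dist(\cdot,Y')$. Choose $\tau>0$, definably in $\eta$, so that $\sqrt\tau$ is below the threshold of Proposition \ref{tube}, $\sqrt\tau/\eta$ is smaller than a suitable constant, and
\begin{equation}\label{eq_sep}
x\in Y,\quad\rho'(x)\ge\kappa/2,\quad\dist(x,X_j)\le\sqrt\tau\quad\Longrightarrow\quad x\in X_j .
\end{equation}
The last condition can be met because $\{x\in Y\setminus X_j:\rho'(x)\ge\kappa/2\}$ is compact. Below, $t\le\tau$.

\medskip
\emph{Step 1. From the radius $t$ to the radius $t^2$.}
We work with currents supported in $\{\rho\le t,\ \rho'>\kappa\}$. Let $\varphi$ be the homotopy of Proposition \ref{tube}, and let $HS:=-\varphi_\#([0,1]\times S)$. Then $\pa H+H\pa=\id-\varphi_{1\#}$, and by (i)
$$\ma(HS)\le c\lambda^{n+1}\big(\sup_{\spt S}\rho\big)\,\ma(S),\qquad\ma(\varphi_{1\#}S)\le\lambda^n\,\ma(S).$$
Let $Q^\circ,P^\circ$ be the operators given by $(\mathrm{A}_Y)$ for the value $\sigma(t)$ of the parameter. The operator $K:=Q^\circ+P^\circ H$ satisfies $\pa K+K\pa=\id-P^\circ\varphi_{1\#}$. If $S\in\nc(X_j)$ is supported in $\{\rho\ge t^3\}$, then (iii), (iv) and $(\mathrm{A}_Y)$ give $P^\circ HS\in\nc(X_j)$, so $KS\in\nc(X_j)$. Thus $P^\circ$ removes the error made by $\varphi$.

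Let $\chi$ be the function of $\rho$ equal to $0$ for $\rho\le t^3$, to $1$ for $\rho\ge2t^3$, and affine in between. Set $Q_t:=K\chi$ and $P_t:=\id-\pa Q_t-Q_t\pa$. Both preserve every $\nc(X_j)$. By (\ref{eq_cut}),
$$P_t=(1-\chi)+P^\circ\varphi_{1\#}\chi+K[\pa,\chi].$$
In the last term, $[\pa,\chi]$ multiplies the mass by at most $ct^{-3}$. Its values are supported in $\{\rho\le2t^3\}$, where $K$ multiplies the mass by at most $c\lambda^{n+1}t^3$. All three terms are supported in $\{\rho\le c\lambda t^3\}$. Any fixed power of $\lambda$ is $o(\Lambda(t))$, and therefore
\begin{equation}\label{eq_step}
\ma(Q_tT)\le t\Lambda(t)\,\ma(T),\quad\ma(P_tT)\le\Lambda(t)\,\ma(T),\quad\spt P_tT\subset\{\rho\le t^2\}.
\end{equation}
Both operators move supports by at most $t\Lambda(t)$.

\medskip
\emph{Step 2. From the radius $t$ to the radius $0$.}
Let $t_i:=t^{2^i}$. Since $t_i\Lambda(t_{i+1})\le1/2$,
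\begin{equation}\label{eq_sum}
\sum_{i\ge0}t_i\,\Lambda(t_0)\cdots\Lambda(t_i)\le2t\Lambda(t)<\kappa .
\end{equation}
For $T$ supported in $\{\rho\le t,\ \rho'\ge2\kappa\}$ we may therefore define $T_0:=T$, $T_{i+1}:=P_{t_i}T_i$, and
$$K_tT:=(\id-\pi_\#)\sum_{i\ge0}Q_{t_i}T_i .$$
All the terms are supported in $\{\rho\le\sqrt t,\ \rho'>\kappa\}$. On this set $\|D\pi\|\le2$, and by (\ref{eq_sep}) the map $\pi$ sends points of $X_j$ to points of $X_j$. By (\ref{eq_step}) and (\ref{eq_sum}), the series converges in mass and
\begin{equation}\label{eq_K}
\ma(K_tT)\le c\,t\Lambda(t)\,\ma(T).
\end{equation}

If we keep only the terms $i<k$, then $(\pa K_t+K_t\pa)T$ becomes $(\id-\pi_\#)(T-T_k)$. The linear homotopy from $\id$ to $\pi$ bounds the flat norm of $(\id-\pi_\#)T_k$ by $c\,t_k(\ma(T_k)+\ma(\pa T_k))$. This tends to $0$ by (\ref{eq_step}) and (\ref{eq_sum}), because the $P_{t_i}$ commute with $\pa$. Hence
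$$\pa K_t+K_t\pa=\id-\pi_\# .$$
In particular $K_tT$ is normal. The operator $K_t$ preserves every $\nc(X_j)$ and moves supports by at most $2\sqrt t$.

\medskip
\emph{Step 3. Averaging over the radius.}
Let $\theta$ be a $(4/\eta)$-Lipschitz function with values in $[0,1]$, equal to $0$ for $\rho'\le\eta/4$ and to $1$ for $\rho'\ge\eta/2$. Let $\chi_t$ be the product of $\theta$ with the function of $\rho$ equal to $1$ for $\rho\le t/2$, to $0$ for $\rho\ge t$, and affine in between. Let $J$ be the least integer with $2^{-J}\le\tau$, and define on all of $\nc$
$$Q':=\frac1J\sum_tK_t\chi_t,\qquad t\in\{2^{-J},2^{-J-1},\dots,2^{-2J+1}\}.$$
By (\ref{eq_cut}),
$$P':=\id-\pa Q'-Q'\pa=\frac1J\sum_t\big((1-\chi_t)+\pi_\#\chi_t+K_t[\pa,\chi_t]\big).$$
By (\ref{eq_K}),
$$\ma(K_t[\pa,\chi_t]T)\le c\,\Lambda(t)\,\|T\|(\{t/2\le\rho\le t\})+c\,\eta^{-1}t\Lambda(t)\,\ma(T).$$
Each point belongs to at most two of these shells, so
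$$\ma(P'T)\le c\Big(1+\frac{\Lambda(4^{-J})}{J}+\frac{\tau\Lambda(\tau)}{\eta}\Big)\ma(T)\le c\,\ma(T).$$
The operator $Q'$ satisfies (3), and it satisfies (1) with $c\sqrt\tau$ in place of $\eta$. Moreover $P'=\pi_\#$ on currents supported in $\{\rho<\tau^2/4,\ \rho'>\eta/2\}$, where all the $\chi_t$ are equal to $1$.

\medskip
\emph{Step 4. Conclusion.}
Let now $Q^\circ,P^\circ$ be given by $(\mathrm{A}_Y)$ for the value $\eta':=\tau^2/20$. Set $Q:=Q^\circ+Q'P^\circ$, so that $P=P'P^\circ$. Properties (1), (2) and (3) hold. We take $\min(\eta',G(\eta'))$ as the new function $G$; it is definable in $\eta$.

Let $T$ be supported within this distance of $X_j$ and in $\{\rho'\ge\eta\}$. Using a Lipschitz cutoff, write $T=T'+T''$, with $\rho\ge\eta'$ on $\spt T'$ and $\rho\le2\eta'$ on $\spt T''$. By $(\mathrm{A}_Y)$ we have $P^\circ T'\in\nc(X_j)$, and so $PT'\in\nc(X_j)$. The current $P^\circ T''$ is supported in $\{\rho\le3\eta',\ \rho'\ge\eta-\eta'\}$, so $PT''=\pi_\#P^\circ T''$. The support of this current lies in $Y\cap\{\rho'\ge\eta/2\}$, within $5\eta'$ of $X_j$. By (\ref{eq_sep}) it lies in $X_j$. This proves $(\mathrm{A}_{Y'})$. \qed

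\subsection{Proof of Corollary \ref{cor_iso}.}
Apply Theorem \ref{deformation} to $X$, with $\eta=1/2$. Let $Z\supset X$ be a finite union of closed cubes lying within distance $G$ of $X$. The corollary is known for the polyhedron $Z$, as a special case of \cite{DH}. So $T:=\pa S_0$ bounds some $S_1\in\nc(Z)$ with $\ma(S_1)\le C_Z\,\ma(T)$. The current $S:=PS_1+QT$ belongs to $\nc(X)$ and has boundary $PT+\pa QT=T$. Its mass is at most $(CC_Z+1)\,\ma(T)$. \qed

\section{Proof of the de Rham theorem for $L^1$ cohomology}\label{sect_derham}

\subsection{Forms and currents.}
Let $M$ be an oriented Riemannian manifold of dimension $m$. Let $\mathcal N_1(M)$ be the complex of currents $T$ on $M$ such that $T$ and $\pa T$ have finite mass, the boundary being taken in $M$. Define $\mathcal N_{loc}(M)$ in the same way with locally finite mass. A smooth $j$-form is a current of dimension $m-j$. Its mass is equivalent to its $L^1$ norm, and $d=\pm\pa$.

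We recall de Rham's regularization \cite[\S15]{dR}. There are linear operators $\mathcal R,\mathcal A$ on the currents of $M$ such that $\id-\mathcal R=\pa\mathcal A+\mathcal A\pa$, every $\mathcal RT$ is a smooth form, and $\mathcal A$ preserves smooth forms. They preserve local finiteness of mass and can be chosen bounded for the mass. The estimates are stated for $L^p$ forms in \cite{GKS} (see also \cite{V3}). They hold for the mass with the same proof, since the operators are built from averages of push-forwards by compactly supported isotopies which are $C^1$-close to the identity. It follows that the inclusions
$$\Omega_{(1)}^\bullet(M)\subset\mathcal N_1(M),\qquad\Omega^\bullet(M)\subset\mathcal N_{loc}(M)$$
induce isomorphisms in cohomology.

\subsection{The oriented case.}
Let $M$ be as in Theorem \ref{main} and oriented. We must show that $\mathcal N_1(M)\subset\mathcal N_{loc}(M)$ induces an isomorphism in homology. Set $X:=cl(M)$. We may assume that the compact set $\delta M$ is not empty.

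By \cite[4.1.15]{F}, the locally normal currents of $\R^n\setminus\delta M$ supported in $M$ are the elements of $\mathcal N_{loc}(M)$, with the same mass. So each $S\in\nc(X)$ has a restriction $S_{|M}\in\mathcal N_1(M)$, which vanishes if $S\in\nc(\delta M)$.

By Hardt's theorem we can fix $\eta$ so small that the inclusion of
$$M':=\{p\in M:\dist(p,\delta M)>2\eta\}$$
in $M$ is a homotopy equivalence. Let $Q,P,G$ be given by Theorem \ref{deformation} for the two sets $X$ and $\delta M$. Let $\theta_k$ be Lipschitz functions with values in $[0,1]$, vanishing near $\delta M$ and equal to $1$ at distance $\ge1/k$ from it. For $T\in\mathcal N_{loc}(M)$ we have $\theta_kT\in\nc(X)$, and we set
$$\hat PT:=P(\theta_kT)_{|M}\in\mathcal N_1(M),\qquad 1/k<\min(G,\eta).$$
By (4), this does not depend on $k$, and $P([\pa,\theta_k]T)_{|M}=0$. So $\hat P$ commutes with $\pa$. If $\pa T=0$, then
\begin{equation}\label{eq_hom}
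\theta_kT-P(\theta_kT)=\pa Q(\theta_kT)+QB_k,\qquad B_k:=\pa(\theta_kT),
\end{equation}
and $B_k$ is supported within $1/k$ of $\delta M$.

\medskip
\emph{Surjectivity.} Let $T\in\mathcal N_{loc}(M)$ be a cycle. By (1), $QB_k$ vanishes on $M'$. By (\ref{eq_hom}), $T$ and $\hat PT$ define the same de Rham class on $M'$, and hence on $M$.

\medskip
\emph{Injectivity.} Let $T\in\mathcal N_1(M)$ be a cycle. Then $\theta_kT\to T$ in mass, so $Q(\theta_kT)_{|M}$ converges in mass to a current $\hat QT$. We claim that $(QB_k)_{|M}$ tends weakly to $0$.

Fix a test form $\omega$ with compact support in $\R^n\setminus\delta M$. Since $Q\pa=\id-P-\pa Q$, there is $c_\omega$ such that $|(Q\pa S)(\omega)|\le c_\omega\ma(S)$ for all $S\in\nc$. Let $Q^*,P^*$ be given by Theorem \ref{deformation} for another value $\eta^*$. For $k$ large, $P^*B_k\in\nc(\delta M)$, and so $(QP^*B_k)(\omega)=0$. For any index $i$,
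$$B_k-P^*B_k=\pa\big(Q^*B_i+(\id-P^*)(\theta_kT-\theta_iT)\big).$$
Therefore
$$\limsup_{k\to\infty}|(QB_k)(\omega)|\le c_\omega\big(\eta^*\,\ma(B_i)+(1+C)\,\ma(T-\theta_iT)\big).$$
The constant $C$ does not depend on $\eta^*$. Letting $\eta^*\to0$ and then $i\to\infty$ proves the claim.

Passing to the limit in (\ref{eq_hom}), we get $T-\hat PT=\pa\hat QT$ on $M$. In particular $\hat QT\in\mathcal N_1(M)$. If $T=\pa S$ with $S\in\mathcal N_{loc}(M)$, then $T=\pa(\hat PS+\hat QT)$ is a boundary in $\mathcal N_1(M)$.

\subsection{The general case.}
Let $\tilde M$ be the orientation cover of $M$, with the pulled back metric. Its points are the pairs $(p,\xi)$, where $\xi$ is a unit $m$-vector tangent to $M$ at $p$. Let $b(p)$ be the norm of the derivative of $\xi$ at $p$, and set
$$w(p):=\inf_{q\in M}\Big(|p-q|+\frac1{1+b(q)}\Big).$$
The function $w$ is definable, $1$-Lipschitz and positive on $M$, and $wb\le1$. So $\iota(p,\xi):=(p,w(p)\xi)$ is a homeomorphism of $\tilde M$ onto a bounded, locally closed, definable set. It is locally bi-Lipschitz with uniform constants.

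By \cite[4.1.14, 4.1.15]{F}, $\iota_\#$ identifies $\mathcal N_{loc}(\tilde M)$ with the locally normal currents of the complement of $\delta(\iota\tilde M)$ which are supported in $\iota\tilde M$, and the masses are comparable. Smoothness of the embedding was used above only for this identification. The argument therefore shows that $\Omega^\bullet_{(1)}(\tilde M)\subset\Omega^\bullet(\tilde M)$ induces an isomorphism in cohomology. Taking the parts which are invariant under the covering involution, we obtain Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor_poincare}.}
Averaging over the involution, it suffices to work on $\tilde M$. With the norm $\ma(T)+\ma(\pa T)$, the complex $\mathcal N_1(\tilde M)$ consists of Banach spaces. Its homology is finite dimensional, so $\pa$ has closed range. The form $\omega$ lies in this range, by the injectivity just proved. By the open mapping theorem, $\omega=\pa S$ with $\ma(S)\le C\,\ma(\omega)$. The smooth form $\alpha:=\pm(\mathcal RS+\mathcal A\omega)$ has the required properties. \qed

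\section{Two examples}

Both examples are definable in every o-minimal structure which is not polynomially bounded, by \cite{Mi}.

\begin{exa}\label{exa_horn}
Let $f(x):=\exp(-1/x)$, and consider the flat horn
$$M:=\{(x,f(x)\cos\theta,f(x)\sin\theta):\ 0<x<1,\ \theta\in[0,2\pi]\}.$$
The form $d\theta$ has norm $1/f$. It is $L^1$, and by Theorem \ref{main} it generates $H^1_{(1)}(M)\simeq\R$. Let $\omega$ be any smooth closed form with the same period. By H\"older's inequality, the integral of $|\omega|^p$ over the circle above $x$ is at least $2\pi f(x)^{1-p}$. Hence
$$\int_M|\omega|^p\ge2\pi\int_0^1\exp\big((p-1)/x\big)\,dx=\infty\qquad(1<p<\infty),$$
and $\omega$ is also unbounded. The map from $L^p$ cohomology to $H^1(M;\R)$ is thus zero for every $p>1$. The interval of exponents found in \cite{V3} for subanalytic manifolds shrinks here to the single value $p=1$.
\end{exa}

\begin{exa}\label{exa_lip}
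The following set is a variant of an example of Parusi\'nski (see \cite{NV}). Let
$$M:=\{(t,x,y):\ 0<x<t<1,\ 0<y<x^{2+t}\},\qquad X:=cl(M).$$
For $0<t<1$, the ball of radius $r$ in $X$ centered at $(t,0,0)$ has volume of order $r^{4+t}$ as $r\to0$. At the points with $x>0$ this order is $r^3$. The exponent is a bi-Lipschitz invariant, so the germ of $X$ at $(t,0,0)$ is not equivalent to its germ at any other point of a punctured neighborhood of the origin. Hence no such neighborhood is the image of a product $(0,\ep)\times L$ under a locally bi-Lipschitz homeomorphism. The conic structure theorem of \cite{V1} therefore fails for $X$, whereas Theorems \ref{main} and \ref{deformation} apply.
\end{exa}

\end{document}
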